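\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title{BRST Conditions and Vacuum Structure of Decoupled QCD$_2$ at Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the local nilpotent charges of massless QCD$_2$ in the decoupled formulation and give a necessary and sufficient condition for such a charge to reproduce the original quarks. We then determine the vacuum structure of the physical Hilbert space on a circle of length $L$, without assuming that the gauge kinetic term may be dropped. For every simple, simply connected gauge group and every coupling, each primary of the $G/G$ model labels a sector with exactly one lowest state, and all ground states are built from these states. Their energies differ by at most ${\rm const}/L$, uniformly in the coupling. For $SU(N)$ with any number of fundamental flavors the vacuum on the circle is unique.
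\end{abstract}

\section{Introduction}

A chiral change of variables turns the partition function of a massless two-dimensional gauge theory into a product of simpler factors. In the Schwinger model the factors are free, and the physical states are singled out by the conditions of Lowenstein and Swieca \cite{LS}. In QCD$_2$ one obtains free fermions, ghosts and an interacting Wess-Zumino-Witten (WZW) field of negative level, together with several nilpotent charges \cite{AA,CRS}.

Rothe, Scholtz and Theron \cite{RST} gave a path integral procedure for selecting the charges to be imposed, and Cabra and Rothe \cite{CR} extended it to the non-local formulation. The resulting space of states was computed explicitly in ref.~\cite{RST} for a quantum mechanical model at ghost number zero. Two questions were left open for QCD$_2$. The first is what the cohomology of the selected charges is on the space of states, and whether other charges would serve equally well. The second concerns the vacuum. Its degeneracy had been read off from the topological $G/G$ model \cite{AR}, which has one state for each integrable weight $\lambda$ \cite{SY}. As refs.~\cite{RST,CR} both point out, this rests on the hypothesis that the massive sector plays no role in the ground state.

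The same hypothesis underlies later work. The theory without a gauge kinetic term has been analyzed in detail \cite{HR,MRS}, and it is taken to describe the infrared limit of QCD$_2$ \cite{KS,KORS,DG}; ref.~\cite{DG} states this explicitly as an assumption. The predicted vacua are supported by non-invertible symmetries \cite{KORS}, and have been studied in small circle expansions \cite{DKPS} and on the lattice \cite{DGPS}. We know of no derivation from the continuum Hamiltonian at arbitrary coupling.

Here we treat both questions on a circle of length $L$, for any compact, simple, simply connected group $G$ and any coupling $e>0$. Energies are given in units of $2\pi/L$. We prove the following.

\medskip
\noindent{\bf (A)} {\it A nilpotent charge of the general local form (4.3) reproduces the original quarks if and only if it is the charge selected in ref.~\cite{RST}, up to linear redefinitions of the free fermions and ghosts. The cohomology then vanishes at non-zero ghost number, and at ghost number zero it gives the states and Hamiltonian of the coupled theory. Any other such charge gives either QCD$_2$ with different quarks, or infinitely many spurious chiral states of zero energy.}

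\medskip
The interacting part of the physical Hilbert space splits into sectors $\Hs_{\lambda\mu}$, labelled by a right-moving and a left-moving integrable weight. Let $E_{\lambda\mu}$ be the lowest energy in a non-zero sector, let $E_\lambda=E_{\lambda\lambda}$, and let $h_\lambda$ be the conformal weight of $\lambda$.

\medskip
\noindent{\bf (B)} {\it Each $E_\lambda$ is a simple eigenvalue, and $E_{\lambda\mu}>\frac12(E_\lambda+E_\mu)$ for $\lambda\ne\mu$.}

\medskip
\noindent{\bf (C)} {\it The function $E_\lambda-2h_\lambda$ is concave in $\lambda$, and}
$$2h_\lambda-2s_\lambda\;\le\;E_\lambda-E_0\;\le\;2h_\lambda\,,\eqno{(1.1)}$$
{\it where $s_\lambda$ is the group theoretical constant (5.8), independent of $e$ and $L$.}

\medskip
\noindent{\bf (D)} {\it For $SU(N)$ with $N_f$ antiperiodic fundamental flavors the ground state on the circle is unique. For $N_f=1$ the interacting part has exactly $N$ degenerate ground states.}

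\medskip
By (B) the massive sector adds no degeneracy to that of the $G/G$ model. By (C) it does not remove any $G/G$ state from the vacuum as $L\to\infty$.

We rely on several known tools. The coupled Hamiltonian is that of Langmann and Semenoff \cite{LaS}, and its decomposition into sectors is that of Kutasov and Schwimmer \cite{KS}; for a Euclidean construction see ref.~\cite{KK}. We quantize the negative level sector using the chiral differential operators of refs.~\cite{AG,GMS}. The chiral cohomology computed in subsection 4.3 is the relative form of a theorem of Arkhipov and Gaitsgory \cite{AG}. Positivity of operator-valued wave functions was used by Gross \cite{Gross} and Lieb \cite{Lieb}. The use of determinants in the proof of (C) is borrowed from the theory of random matrix products \cite{BL}.

In section 2 we explain the alternatives in (A) in quantum mechanics. Section 3 defines the coupled theory and removes the cutoff. We prove (A) in section 4, and (B), (C) and (D) in section 5.

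\section{Quantum mechanics}

In the model of ref.~\cite{RST} the decoupled states of ghost number zero form the space $F\otimes\Oo(G)$. Here $G=SU(2)$, $F$ is the Fock space of $2N_f$ fermion modes, and $\Oo(G)$ is the span of the matrix elements of finite dimensional representations. The Hamiltonian is a multiple of the fermion number plus a multiple of $R^aR^a$, where $R^a$ generates translations on $G$.

The free fermions have a $U(2N_f)$ symmetry. Hence every unitary representation $\varphi$ of $G$ on the fermion modes, with generators $j_\varphi^a$, gives a conserved nilpotent charge
$$Q_\varphi=c^a\left(j^a_\varphi+R^a+\tfrac12J^a_{\rm gh}\right).\eqno{(2.1)}$$
Its closed states of ghost number zero are the singlets of $j_\varphi+R$. A singlet is an equivariant $F$-valued function on $G$, and is fixed by its value at the identity, which is arbitrary. Thus
$$\left(F\otimes\Oo(G)\right)^G\simeq F\eqno{(2.2)}$$
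for every $\varphi$, and on this space $R^aR^a=j_\varphi^aj_\varphi^a$.

The charge $Q_1$ of ref.~\cite{RST} corresponds to $N_f$ doublets and gives the original model. The charge $Q_3$ corresponds to trivial $\varphi$. It gives the same Hilbert space with different dynamics. The charge $Q_2$ does not contain $R$ and leaves all of $\Oo(G)$ unconstrained. We shall find the same three possibilities in field theory, with an additional restriction coming from the anomaly.

\section{QCD$_2$ on a circle}

\subsection{The coupled Hamiltonian}

Let $\g$ be the Lie algebra of $G$, $\ell$ its rank, $h^\vee$ its dual Coxeter number and $T$ a maximal torus. Long roots have length squared 2. The quarks are $n_F$ real antiperiodic fermions of each chirality, in an orthogonal representation $\varphi_0$. Their chiral currents have level $k\ge1$, where $\frac12\tr\varphi_0(x)\varphi_0(y)=k\,(x,y)$.

We write $J_0$ for the vector of Cartan zero modes. The other current modes are denoted by $J_r$, $r=(\alpha,n)$. Here either $\alpha$ is a root and $n\in\mathbb Z$, or $\alpha=0$ and $n\ne0$, in which case there are $\ell$ orthonormal copies. They satisfy
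$$[L_0,J_r]=-nJ_r\,,\quad [J_0,J_r]=\alpha J_r\,,\quad [J_r,J_{-r}]=\alpha\cdot J_0+kn\,,\eqno{(3.1)}$$
and $J_r^\dagger=J_{-r}$ in a unitary module.

After gauge fixing, the spatial gauge field is a constant Cartan element $a$ in the open fundamental alcove $\A$. Put $r(a)=n+\alpha\cdot a$, and write $r>0$ if $r(a)>0$ on $\A$. The alcove is a simplex with vertices $a_0=0,a_1,\dots,a_\ell$. The simple affine roots $r_0,\dots,r_\ell$ obey $r_j(a_i)=0$ for $j\ne i$, and $0<r_j<1$ on $\A$. The gauge covariant energy of one chirality is
$$\epsilon(a)=L_0-a\cdot J_0+\tfrac k2\,a^2\,,\qquad[\epsilon(a),J_r]=-r(a)J_r\,.\eqno{(3.2)}$$

Let $M$ and $M'$ be positive energy modules of level $k$, consisting of finite energy vectors. The left-movers are described by the complex conjugate $\bar M'$, on which barred operators act. The color charge density has modes $\rho_r=J_r-\bar J_{-r}$. Solving Gauss' law leaves the condition $J_0=\bar J_0$, so that the wave functions lie in
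$$\D(M,M')=C_c^\infty(\A)\otimes(M\otimes\bar M')^T.\eqno{(3.3)}$$
With a cutoff $\Lambda\ge1$ on the Coulomb term, the Hamiltonian is \cite{LaS}
$$H_\Lambda=-\gamma\nabla_a^2+\epsilon(a)+\bar\epsilon(a)+\gamma\sum_{r>0,\;n\le\Lambda}\frac{\{\rho_r,\rho_{-r}\}}{r(a)^2}-\kappa_\Lambda\,,\eqno{(3.4)}$$
$$\gamma=\frac{e^2L^2}{16\pi^3}\,,\qquad\kappa_\Lambda=2\gamma k\dim G\,\sum_{n=1}^\Lambda\frac1n\,.$$
The Weyl denominator has been absorbed into the wave function, which therefore obeys Dirichlet conditions. We take (3.3) and (3.4), with $M=M'=F$ the chiral quark Fock space, as the definition of the coupled theory.

The Fock space decomposes as $F=\bigoplus_\lambda C_\lambda\otimes M_\lambda$ \cite{Kac}. Here $M_\lambda$ is the integrable module with normalized highest weight vector $v_\lambda$, and $L_0$ is the sum of a non-negative coset operator on $C_\lambda$ and the Sugawara operator on $M_\lambda$. The physical Hilbert space is therefore \cite{KS}
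$$\Hs_{\rm ph}=\bigoplus_{\lambda,\mu}C_\lambda\otimes\bar C_\mu\otimes\Hs_{\lambda\mu}\,,\eqno{(3.5)}$$
with completions understood, where $\Hs_{\lambda\mu}$ is the completion of $\D(M_\lambda,M_\mu)$. The interaction acts on $\Hs_{\lambda\mu}$ only, and the subtraction $\kappa_\Lambda$ is the same in all sectors.

We regard a state $X\in\Hs_{\lambda\mu}$ as a function whose value $X(a)$ is a Hilbert-Schmidt operator from $M_\mu$ to $M_\lambda$ commuting with $T$. Then
$$(\epsilon+\bar\epsilon)X=\epsilon X+X\epsilon\,,\qquad\rho_rX=[J_r,X]\,,\qquad\{\rho_r,\rho_{-r}\}=\sum_Y(\ad Y)^2,\eqno{(3.6)}$$
where $Y$ runs over the two symmetric operators $(J_r+J_{-r})/\sqrt2$ and $i(J_r-J_{-r})/\sqrt2$.

\subsection{Removal of the cutoff}

We now show that {\it $H_\Lambda$ converges on $\Hs_{\lambda\mu}$ to a self-adjoint operator $H$ which is bounded below and has compact resolvent, and that $e^{-tH_\Lambda}\to e^{-tH}$ in norm for $t>0$.} The argument does not use the condition $J_0=\bar J_0$, which commutes with $H_\Lambda$ and can be imposed at the end. The letter $C$ denotes constants depending only on $G$ and $k$, and $\Nn=1+L_0+\bar L_0$.

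The Sugawara formula reads
$$\sum_{r:\,n\ge1}\|J_rv\|^2+\tfrac12\sum_{r:\,n=0}\|J_rv\|^2+\tfrac12\|J_0v\|^2=(k+h^\vee)\langle v,L_0v\rangle\,.\eqno{(3.7)}$$
Together with (3.1) it gives
$$\|J_rv\|^2\le C(1+|n|)\langle v,(1+L_0)v\rangle\,,\qquad\tfrac12\Nn-C\le\epsilon+\bar\epsilon\le C\Nn\,.\eqno{(3.8)}$$
By the first bound, finite energy vectors are entire analytic vectors for each $Y$. Thus $Y$ is essentially self-adjoint, and $\ad Y$ is defined as the generator of $X\mapsto e^{isY}Xe^{-isY}$.

By (3.6), $H_\Lambda$ is a finite sum of semibounded self-adjoint operators. We define it as their form sum. This is also the Friedrichs extension from smooth, compactly supported wave functions of finite energy. Indeed, Hardy's inequality on the convex set $\A$ allows a vector in the form domain to be cut off near the walls, and the remaining terms converge by dominated convergence. For vectors supported in a fixed compact subset of $\A$ the form norm is equivalent to that of $-\nabla^2+\Nn$, by (3.8). One may then truncate in $\Nn$ and smooth in $a$.

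Normal ordering gives
$$\{\rho_r,\rho_{-r}\}=2J_{-r}J_r+2\bar J_{-r}\bar J_r+\alpha\cdot(J_0+\bar J_0)+2kn-2J_r\bar J_r-2J_{-r}\bar J_{-r}\,.\eqno{(3.9)}$$
For $n\ge2$ we have $r(a)\ge n/2$ and $|n/r(a)^2-1/n|\le C/n^2$. Divide (3.9) by $r(a)^2$, subtract $2k/n$, and sum over $n>\Lambda$. By (3.7), the first four terms contribute at most $C\Lambda^{-1}\langle X,\Nn X\rangle$. For the last two, the Schwarz inequality with (3.7) and (3.8) gives
$$\sum_{r:\,n>\Lambda}n^{-2}\|J_{-r}X\|\,\|\bar J_rX\|\le C\Big(\sum_{n>\Lambda}n^{-3}\Big)^{1/2}\langle X,\Nn X\rangle\,.$$
Hence, for all $\Lambda'>\Lambda$,
$$|\langle X,(H_{\Lambda'}-H_\Lambda)X\rangle|\le C\gamma\Lambda^{-1}\langle X,\Nn X\rangle\,.\eqno{(3.10)}$$
On the other hand, the Coulomb term is positive, so that
$$H_\Lambda+\kappa_\Lambda+C\ge-\gamma\nabla^2+\tfrac12\Nn\,.\eqno{(3.11)}$$

Fix $\Lambda$ so large that (3.10) has relative bound at most $\frac12$ with respect to the left side of (3.11). By the standard results on form perturbations (\cite{RS}, Theorems X.17 and VIII.25), the limiting form is closed and defines $H$, and $H_{\Lambda'}\to H$ in the norm resolvent sense. The lower bounds are uniform, so the semigroups converge in norm. Finally, $H$ plus a constant dominates half the right side of (3.11), which has compact resolvent.

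\section{QCD$_2$ in the decoupled formulation}

\subsection{The space of states}

In eq.~(4.6) of ref.~\cite{RST} the change of variable $eA_+=U^{-1}i\partial_+U$ is enforced by a Lagrange multiplier. The multiplier and $U$ form a chiral first order system, in which the multiplier generates right translations of $U$ and is the current coupled to $A_+$. Once the fermions and ghosts have been rotated into free fields, this system carries the whole gauge current $J$, of level $k$. The current $R$ which generates left translations has the negative level $-(k+2h^\vee)$. The field $V$ which parametrizes $A_-$ gives a conjugate copy.

The path integral does not specify a space of states for this system. We choose the analogue of $\Oo(G)$ in section 2. Let $B$ be the module of level $-(k+2h^\vee)$ induced from the regular functions on $G_{\mathbb C}[[z]]$, on which the modes $R_n$, $n\ge0$, act by left translations. Write an element of $G_{\mathbb C}[[z]]$ as $\exp(\sum_{n>0}\omega_nz^n)\,U_0$. As a vector space,
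$$B\simeq\mathbb C[R_{a,-n},\,\omega^a_n\,;\ n>0]\otimes\Oo(G)\,,\eqno{(4.1)}$$
where monomials in the $R_{a,-n}$ are ordered. Here and in the rest of this section $a,b,\dots$ are Lie algebra indices. Both $R_{a,-n}$ and $\omega^a_n$ have $L_0$ weight $n$.

We use the following theorem \cite{AG,GMS}. The space $B$ is a vertex algebra, in which the matrix elements of $U(z)$ are mutually commuting fields. It contains a second current $J$, of level $k$, which commutes with $R$, and for $x\in\g$
$$[R_n(x),U(z)]=-z^n\,x\,U(z)\,,\qquad[J_n(x),U(z)]=z^n\,U(z)\,x\,.\eqno{(4.2)}$$

The decoupled space of states is now the product of three factors: the Fock space of the free fermions $\psi^{(0)}$, that of the ghosts, and the bosonic space $\D(B,B)$. The Hamiltonian is the sum of the two free Hamiltonians and of (3.4) acting on $\D(B,B)$. It depends on $G$, $k$, $n_F$ and $\gamma$, but not otherwise on $\varphi_0$.

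\subsection{The nilpotent charges}

Consider one chirality. The fields $\psi^{(0)},c^a,b_a,R$ have dimensions $\frac12,0,1,1$. They commute with $J$, and so remain chiral at every coupling. Up to a total derivative, the general density of dimension one and ghost number one built from them, with real coefficients, gives the conserved charge
$$Q=\oint\frac{dz}{2\pi i}\Big[c^a\big(j(\varphi_a)+R(m_a)\big)-\tfrac12f_{ab}{}^{d}:\!c^ac^bb_d\!:\Big].\eqno{(4.3)}$$
Here $j$ is the $so(n_F)$ current of $\psi^{(0)}$. The elements $\varphi_a\in so(n_F)$ and $m_a\in\g$ and the constants $f_{ab}{}^d=-f_{ba}{}^d$ are so far arbitrary. The charge generates
$$\delta c^d=-\tfrac12f_{ab}{}^dc^ac^b\,,\qquad\delta\psi^{(0)}=-c^a\varphi_a\psi^{(0)}\,,\qquad\delta U=-c^am_aU\,.\eqno{(4.4)}$$
Requiring $\delta^2=0$ on these three fields gives, in turn, the Jacobi identity for $f$ and the relations
$$[\varphi_a,\varphi_b]=f_{ab}{}^d\varphi_d\,,\qquad[m_a,m_b]=f_{ab}{}^dm_d\,.\eqno{(4.5)}$$

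As in ref.~\cite{RST}, we let the zero modes $b_{a,0}$ annihilate the states. Cohomology will thus always refer to the subcomplex on which $b_{a,0}$ and $\{Q,b_{a,0}\}$ vanish. We say that $Q$ {\it reproduces the original quarks} if its cohomology at ghost number zero is isomorphic to $F$ as a module for the gauge current $J$ and for $L_0$.

Suppose first that the $m_a$ do not span $\g$. By (4.5) they span a proper subalgebra $\mathfrak m$. The closure $K$ of the corresponding subgroup normalizes $\mathfrak m$, so $K\ne G$ because $\g$ is simple. By the Peter-Weyl theorem, the functions in $\Oo(G)$ invariant under left translations by $K$ form an infinite dimensional space. Multiplied by the fermion and ghost vacua, they give closed states with $L_0=0$. None of them is exact, since ghost number $-1$ requires $L_0>0$. As $F$ has only one state with $L_0=0$, such a charge does not reproduce the quarks.

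Suppose next that the $m_a$ span $\g$. A linear redefinition of the ghosts turns them into a fixed basis. Then $f$ are the structure constants of $\g$, and $\varphi$ is a representation. A BRST charge of this form is nilpotent exactly when the matter currents have total level $-2h^\vee$ \cite{HR,FGZ}, that is, when
$$\tfrac12\tr\varphi(x)\varphi(y)=k\,(x,y)\,.\eqno{(4.6)}$$
We obtain one charge $Q_\varphi$ for each orthogonal representation of dimension $n_F$ and level $k$. The procedure of ref.~\cite{RST} selects $Q_{\varphi_0}$.

\subsection{Cohomology and equivalence}

We now show that {\it the cohomology of $Q_\varphi$ lies at ghost number zero, and is the Fock space $F_\varphi$ of quarks in the representation $\varphi$.} This is the relative form of the result of ref.~\cite{AG}. We derive it with a grading of the kind used in ref.~\cite{HR}, since we also need to identify the fields and the energy.

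The subcomplex consists of the singlets of the total zero mode current which contain no $c_0$. On it, the terms of $Q_\varphi$ containing $b_0$ or $c_0$ drop out. For $n>0$, give degree $+1$ to $R_{-n}$ and $b_{-n}$, and degree $-1$ to $\omega_n$ and $c_{-n}$. Every non-zero mode of $c$ then lowers the degree by one, and every non-zero mode of $b$ raises it by one.

In the basis (4.1), $R_{-n}$ acts by multiplication and $R_n$ acts as $-\partial/\partial\omega_n$, up to terms which do not raise the degree. This is because each commutator removes one factor $R$, and because the remaining terms of the left translation are at least linear in $\omega$. It follows that $Q_\varphi$ equals
$$Q^{(0)}=\sum_{n>0}\Big(R_{a,-n}\,c^a_n-c^a_{-n}\,\frac{\partial}{\partial\omega^a_n}\Big)\eqno{(4.7)}$$
plus terms which lower the degree.

On the associated graded space, the anticommutator of $Q^{(0)}$ with the $G$-invariant operator $\sum_{n>0}(b_{a,-n}\,\partial/\partial R_{a,-n}-\omega^a_nb_{a,n})$ counts the oscillators $R,\omega,b,c$. The cohomology of $Q^{(0)}$ therefore consists of the singlets without these oscillators. By (2.2) it is a copy of the free Fock space, at ghost number zero. The filtration is finite at each value of $L_0$, and only one ghost number survives, so the spectral sequence collapses. The cohomology of $Q_\varphi$ thus lies at ghost number zero, and at each value of $L_0$ it has the dimension of the Fock space.

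To identify it, define
$$\psi(z)=\varphi(U(z))^{-1}\psi^{(0)}(z)\,.\eqno{(4.8)}$$
By (4.4) this field is BRST invariant. It obeys canonical anticommutation relations, since $\varphi(U)$ is an orthogonal matrix of commuting fields. Acting on the class of the vacuum, it generates a Fock space inside the cohomology, and by the count of dimensions this is the whole cohomology. By (4.2), $J_n$ has the same commutator with $\psi$ as the quark current built from $\psi$. Their difference is therefore a constant. It vanishes for $n\ne0$ by the grading, and for $n=0$ because both operators annihilate the vacuum. The same reasoning applies to $L_0$. Hermiticity of $\psi$ and normalization of the vacuum fix the scalar product to be the positive one of $F_\varphi$.

Finally we combine the two chiralities. The charges $Q_\varphi$ and $\bar Q_\varphi$ commute with the gauge currents and with the total $L_0$ and $\bar L_0$, and they do not act on the gauge field. Taking $T$-invariants commutes with taking cohomology. The K\"unneth formula then gives
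$$H^p(Q_\varphi+\bar Q_\varphi)=\begin{cases}\D(F_\varphi,F_\varphi)\,,&p=0\,,\\ 0\,,&p\ne0\,.\end{cases}\eqno{(4.9)}$$
The decoupled Hamiltonian is built from the operators just listed. For every cutoff it therefore induces on (4.9) the coupled Hamiltonian (3.4), whose limit was constructed in subsection 3.2.

The states of $F_\varphi$ with $L_0=\frac12$ carry the representation $\varphi$. Hence $Q_\varphi$ reproduces the original quarks exactly when $\varphi$ is equivalent to $\varphi_0$, that is, when the two differ by an $O(n_F)$ rotation of $\psi^{(0)}$. This proves (A).

Different choices of $\varphi$ can give different spectra. For $G=SU(2)$, $n_F=8$ and $k=2$, condition (4.6) is solved by two Dirac doublets, and also by one Majorana triplet with five singlets. In the first theory invariance under $-1\in T$ forces the total fermion number to be even, so the momentum $L_0-\bar L_0$ is an integer. In the second it takes the value $\frac12$. Both theories have a positive scalar product and the same decoupled Hamiltonian. No criterion based only on the decoupled dynamics and positivity can therefore select the correct charge.

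\section{Vacuum structure}

\subsection{A positive representation of the time evolution}

We use the product formula of Kato and Masuda \cite{KM}. It states that if $A_1,\dots,A_p$ are semibounded self-adjoint operators with densely defined form sum $A$, then $(e^{-tA_1/m}\cdots e^{-tA_p/m})^m$ converges strongly to $e^{-tA}$. We apply it to (3.4), before imposing $J_0=\bar J_0$.

The Dirichlet heat kernel on $\A$ is positive. By (3.6), the other factors act at fixed $a$, either as $X\mapsto e^{-s\epsilon(a)}Xe^{-s\epsilon(a)}$ or as
$$e^{-s(\ad Y)^2}X=\int\frac{d\xi}{\sqrt{2\pi}}\,e^{-\xi^2/2}\;e^{i\sqrt{2s}\,\xi Y}\,X\,e^{-i\sqrt{2s}\,\xi Y}\,.\eqno{(5.1)}$$
For $X,X'\in\Hs_{\lambda\mu}$ we obtain
$$\langle X',e^{-tH}X\rangle=\lim_{\Lambda\to\infty}\lim_{m\to\infty}\int d\nu\;\tr\big[X'(a')^\dagger\,g_\lambda\,X(a)\,g_\mu^\dagger\big]\,.\eqno{(5.2)}$$
Here $\nu$ is a finite positive measure on the Gaussian variables and on the discrete paths from $a$ to $a'$. The symbol $g$ denotes a finite product of factors $e^{isY}$ and $e^{-s\epsilon}$, in which the times $s$ of the latter add up to $t$, and $g_\lambda$ is this product evaluated in $M_\lambda$. Neither $\nu$ nor the form of the product depends on $\lambda$ or $\mu$.

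Write the polar decomposition as $X=|X^\dagger|^{1/2}W|X|^{1/2}$, with $|X|=(X^\dagger X)^{1/2}$ and $W$ a partial isometry, and do the same for $X'$. The Schwarz inequality for the trace gives
$$\big|\tr X'^\dagger g_\lambda Xg_\mu^\dagger\big|^2\le\tr\big(|X'^\dagger|\,g_\lambda|X^\dagger|\,g_\lambda^\dagger\big)\;\tr\big(|X'|\,g_\mu|X|\,g_\mu^\dagger\big)\,.$$
The Schwarz inequality for $\nu$ then yields
$$\langle X,e^{-tH}X\rangle^2\le\big\langle|X^\dagger|,e^{-tH}|X^\dagger|\big\rangle\;\big\langle|X|,e^{-tH}|X|\big\rangle\,.\eqno{(5.3)}$$
The states $|X^\dagger|\in\Hs_{\lambda\lambda}$ and $|X|\in\Hs_{\mu\mu}$ have the same norm as $X$.

\subsection{The lowest state of a sector}

We first show that {\it if $\Psi\in\Hs_{\lambda\lambda}$ is a non-zero eigenvector of $H$ with $\Psi(a)\ge0$, then $\langle v_\lambda,\Psi(a)v_\lambda\rangle>0$ almost everywhere.}

Let $P_j$ project onto the finite dimensional space obtained by applying $j$ simple lowering operators $J_{-r_i}$ to $v_\lambda$. These projectors are mutually orthogonal and sum to one. Since the images of the $J_{-r_i}P_j$ span the range of $P_{j+1}$,
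$$\sum_{i=0}^\ell J_{-r_i}P_jJ_{r_i}\ge\delta_jP_{j+1}\qquad\hbox{with }\delta_j>0\,.\eqno{(5.4)}$$
The functions $u_j(a)=\tr P_j\Psi(a)$ are non-negative and have square integrable gradients. For $0\le f\in C_c^\infty(\A)$, eq.~(3.6) gives
$$H_\Lambda(fP_j)=-\gamma(\nabla^2f)P_j+fK_\Lambda(a)P_j-2\gamma f\sum_{r:\,|n|\le\Lambda}\frac{J_rP_jJ_{-r}}{r(a)^2}\,,\eqno{(5.5)}$$
where
$$K_\Lambda(a)=2\epsilon(a)+2\gamma\sum_{r>0,\;n\le\Lambda}\frac{\{J_r,J_{-r}\}}{r(a)^2}-\kappa_\Lambda\,.$$
The operator $K_\Lambda$ preserves weights, and so commutes with $P_j$. For large $n$ the anticommutator equals $\alpha\cdot J_0+kn$ on the range of $P_j$. Hence $K_\Lambda(a)P_j$ is bounded on compact subsets of $\A$, uniformly in $\Lambda$.

Each term of the sum in (5.5) is a positive operator. Take the scalar product with $\Psi$, keep only the terms $r=-r_i$ of this sum, and let $\Lambda\to\infty$. Using (5.4) and $r_i(a)<1$ we find, in the weak sense,
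$$\big(-\gamma\nabla^2+q_j(a)\big)u_j\;\ge\;2\gamma\delta_j\,u_{j+1}\;\ge\;0\,,\eqno{(5.6)}$$
with $q_j$ locally bounded. By the weak Harnack inequality (\cite{GT}, Theorem 8.18), a non-negative weak supersolution on a connected open set either vanishes or is positive almost everywhere. If $u_0$ vanished, (5.6) would give $u_1=0$, then $u_2=0$, and so on, and hence $\Psi=0$. Thus $u_0>0$, as claimed.

Now let $X$ be a normalized lowest eigenvector in $\Hs_{\lambda\mu}$. The momentum commutes with $H$, so we may assume that $L_0X-XL_0=pX$. From (5.3) we read off
$$E_{\lambda\mu}\ge\tfrac12(E_\lambda+E_\mu)\,.\eqno{(5.7)}$$
Suppose that equality holds. Then $|X|$ and $|X^\dagger|$ are lowest eigenvectors of their sectors. By the result just proved, $X(a)v_\mu\ne0$ and $X(a)^\dagger v_\lambda\ne0$ for almost all $a$.

For $a\in\A$, eq.~(3.2) shows that $v_\lambda$ is the only lowest eigenvector of $\epsilon(a)$ in $M_\lambda$. Call its eigenvalue $\epsilon_\lambda$. The two non-zero vectors above have eigenvalues $\epsilon_\mu+p\ge\epsilon_\lambda$ and $\epsilon_\lambda-p\ge\epsilon_\mu$. Both inequalities must be equalities, so $X(a)v_\mu$ is proportional to $v_\lambda$. Since $X$ commutes with $T$, this forces $\lambda=\mu$ and $p=0$. Hence (5.7) is strict for $\lambda\ne\mu$.

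For $\lambda=\mu$ equality in (5.7) is automatic. Every lowest eigenvector then commutes with $L_0$ and $T$, and so has $v_\lambda$ as an eigenvector. The lowest eigenspace is invariant under $X\mapsto X^\dagger$ and is spanned by its hermitian elements. For such an element, $X_\pm=\frac12(|X|\pm X)$ are positive and lie in the same eigenspace. As $X_+X_-=0$, their eigenvalues on $v_\lambda$ cannot both be positive, so one of $X_\pm$ vanishes. The linear functional $\int da\,\langle v_\lambda,X(a)v_\lambda\rangle$ is therefore non-zero on every non-zero hermitian element of the eigenspace, which must be one-dimensional. This proves (B). We denote the normalized positive eigenvector by $\Psi_\lambda$.

\subsection{Comparison of the sectors}

For an integrable weight, $\lambda/k$ lies in the closure of $\A$ and has rational barycentric coordinates $p_i\ge0$. We define
$$\frac\lambda k=\sum_{i=0}^\ell p_i\,a_i\,,\qquad\sum_{i=0}^\ell p_i=1\,,\qquad s_\lambda=k\sum_{i=0}^\ell p_i\,a_i^2\,.\eqno{(5.8)}$$
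Fix a non-zero $f\ge0$ in $C_c^\infty(\A)$, and let $P_0$ project onto $v_\lambda$. By (5.2),
$$Z_\lambda(t)\equiv\langle fP_0,e^{-tH}fP_0\rangle=\lim\int d\nu\,f(a)f(a')\,|\langle v_\lambda,g_\lambda v_\lambda\rangle|^2\,.\eqno{(5.9)}$$
We have shown that $\langle fP_0,\Psi_\lambda\rangle>0$. Therefore
$$E_\lambda=-\lim_{t\to\infty}t^{-1}\ln Z_\lambda(t)\,.\eqno{(5.10)}$$
All the dependence on the coupling lies in the distribution of $g$. We shall compare the sectors for each fixed $g$, and the resulting bounds will then hold for every coupling.

Let $w$ be a normalized highest weight vector for the total current in $M_{\mu_1}\otimes\cdots\otimes M_{\mu_d}$, with total $J_0=d\lambda$ and total $L_0=d\,l$. The vectors $w$ and $v_\lambda^{\otimes d}$ generate unitary modules with the same highest weight and the same level $dk$. These modules are unitarily equivalent \cite{Kac}. The equivalence intertwines the factors $e^{isY}$, by their power series, and shifts $L_0$ by $d(l-h_\lambda)$. Hence
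$$\langle w,(g_{\mu_1}\otimes\cdots\otimes g_{\mu_d})\,w\rangle=e^{-td(l-h_\lambda)}\,\langle v_\lambda,g_\lambda v_\lambda\rangle^d\,.\eqno{(5.11)}$$

Given any two integrable weights $\lambda$ and $\mu$, we now construct such a vector in a tensor power of $M_\mu$. Let $W_i\subset M_\mu$ be the lowest eigenspace of $\epsilon(a_i)$ at the vertex $a_i$. It contains $v_\mu$, has finite dimension $d_i$, and is invariant under $L_0$ and $J_0$. By (3.2) it is annihilated by $J_{r_i}$ and is invariant under $J_{\pm r_j}$ for $j\ne i$.

Let $w_i\in W_i^{\otimes d_i}$ be the normalized totally antisymmetric vector. A generator which preserves $W_i$ acts on $w_i$ by its trace over $W_i$. The $J_{r_j}$ shift weights and have zero trace, so $w_i$ is a highest weight vector. For $j\ne i$ the trace of $[J_{r_j},J_{-r_j}]=k\,r_j(J_0/k)$ over $W_i$ vanishes as well. These $\ell$ conditions say that the mean value of $J_0$ on $W_i$ is $ka_i$. Since $\epsilon(a_i)$ equals $h_\mu-\mu\cdot a_i+\frac k2a_i^2$ on all of $W_i$, the mean value of $L_0$ is
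$$l_i=h_\mu-\mu\cdot a_i+k\,a_i^2\,.\eqno{(5.12)}$$

Choose $d$ so that all $dp_i/d_i$ are integers, and put $w=\bigotimes_iw_i^{\otimes dp_i/d_i}$. This is a highest weight vector in $M_\mu^{\otimes d}$ of weight $d\lambda$, with
$$l=\sum_ip_il_i=h_\mu-\frac{\mu\cdot\lambda}k+s_\lambda\,.\eqno{(5.13)}$$
Let $P$ project onto the finite dimensional, $T$-invariant space $\sum_iW_i$. The left side of (5.11) is at most $\|Pg_\mu P\|^d$ in modulus. Thus, for every $g$,
$$e^{-2t(l-h_\lambda)}\,|\langle v_\lambda,g_\lambda v_\lambda\rangle|^2\le\|Pg_\mu P\|^2\le\tr\big(Pg_\mu Pg_\mu^\dagger\big)\,.\eqno{(5.14)}$$
We multiply by $f(a)f(a')$, integrate with $\nu$, and use (5.2):
$$e^{-2t(l-h_\lambda)}Z_\lambda(t)\le\langle fP,e^{-tH}fP\rangle\le\|fP\|^2e^{-tE_\mu}\,.$$
Letting $t\to\infty$, we arrive at
$$E_\mu-E_\lambda\;\le\;2\Big(h_\mu-h_\lambda-\frac{\mu\cdot\lambda}k+s_\lambda\Big)\,.\eqno{(5.15)}$$
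The cases $\lambda=0$ and $\mu=0$ are the two inequalities (1.1).

For the concavity, let $\lambda=\sum_j\theta_j\mu_j$ be a rational convex combination of integrable weights. Take $w=\bigotimes_jv_{\mu_j}^{\otimes d\theta_j}$ in (5.11). This gives
$$e^{th_\lambda}|\langle v_\lambda,g_\lambda v_\lambda\rangle|=\prod_j\Big(e^{th_{\mu_j}}|\langle v_{\mu_j},g_{\mu_j}v_{\mu_j}\rangle|\Big)^{\theta_j}.$$
H\"older's inequality in (5.9), followed by (5.10), yields
$$E_\lambda-2h_\lambda\;\ge\;\sum_j\theta_j\,(E_{\mu_j}-2h_{\mu_j})\,.\eqno{(5.16)}$$
This completes the proof of (C).

The order $1/L$ of the splitting cannot be improved uniformly in $e$. To see this, let $\gamma\to0$. By (3.8) and (3.10), $H\ge(1-C\gamma)(\epsilon+\bar\epsilon)-C\gamma$. The trial states $fP_0$, with $f$ concentrated near $\lambda/k$, give a matching upper bound. Hence $E_\lambda\to2h_\lambda-\lambda^2/k$. For the doublet of $SU(2)$ at level 2, for example, $E_\lambda-E_0\to\frac18$.

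\subsection{The ground states of QCD$_2$}

For each $\lambda$ occurring in $F$, let $\Delta_\lambda\ge0$ be the lowest coset weight and $C_\lambda^0\subset C_\lambda$ its eigenspace. By (B), the lowest energy $\Delta_\lambda+\Delta_\mu+E_{\lambda\mu}$ of an off-diagonal term of (3.5) exceeds the mean of those of the two diagonal terms. The space of ground states is therefore exactly
$$\bigoplus_{\lambda\ {\rm minimizing}\ E_\lambda+2\Delta_\lambda}C^0_\lambda\otimes\bar C^0_\lambda\otimes\mathbb C\Psi_\lambda\,.\eqno{(5.17)}$$
By (C), the corresponding eigenstates for all the other $\lambda$ occurring in $F$ lie within ${\rm const}/L$ of the vacuum, in physical units. For one adjoint Majorana fermion of $SU(N)$, the Fock space contains $2^{N-1}$ modules, all with $\Delta_\lambda=0$ \cite{KORS}. We thus obtain $2^{N-1}$ orthogonal eigenstates which become degenerate with the vacuum as $L\to\infty$. This is the number of vacua predicted in ref.~\cite{KORS}.

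For $SU(N)$ with $N_f$ fundamental Dirac flavors we can locate the minimum in (5.17). Here $k=N_f$, the vertices $a_1,\dots,a_{N-1}$ are the fundamental weights, $a_j^2=j(N-j)/N$, and $h_{ka_j}=\frac k2a_j^2$.

We first note that $E_{ka_j}=E_0$, which expresses the center symmetry. A cyclic permutation of the simple affine roots defines an isometry $\sigma$ of $\A$ with $\sigma(0)=a_j$. It also defines an automorphism of the current algebra, implemented by a unitary $S:M_0\to M_{ka_j}$. On the highest weight vector of $M_{ka_i}$ one has $\epsilon(a)=\frac k2(a-a_i)^2$, so (3.2) gives $S\epsilon(a)S^{-1}=\epsilon(\sigma a)$. The map $X(a)\mapsto SX(\sigma^{-1}a)S^{-1}$ therefore preserves the condition $J_0=\bar J_0$ and permutes the Coulomb terms, changing mode numbers by at most one. It takes $H_\Lambda$ into itself, except for a bounded number of terms with $n$ near $\Lambda$. By (3.8) these are at most $C\gamma\Lambda^{-1}\Nn$, and they disappear in the limit.

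Now write $\lambda=\sum_j\lambda_ja_j$ in terms of Dynkin labels, so that $s_\lambda=\sum_j\lambda_j\,j(N-j)/N$. Applying (5.16) with the weights $ka_i$ gives
$$E_\lambda\ge E_0+2h_\lambda-s_\lambda\,.\eqno{(5.18)}$$
Consider a state of $F$ of weight $\lambda$, and let $n_i$ be its net number of quarks of color $i$. Then $n_j-n_{j+1}=\lambda_j$. The total number of quarks and antiquarks is at least
$$\sum_i|n_i|\ge\sum_{i\le N/2}(n_i-n_{N+1-i})=\sum_j\lambda_j\min(j,N-j)\,.$$
Each of them has energy at least $\frac12$, so this sum is a lower bound for $2(h_\lambda+\Delta_\lambda)$. Combining it with (5.18), we find
$$E_\lambda+2\Delta_\lambda\;\ge\;E_0+\frac1N\sum_{j=1}^{N-1}\lambda_j\,\min(j,N-j)^2\,.\eqno{(5.19)}$$
Only $\lambda=0$ therefore contributes to (5.17). The space $C_0^0$ is spanned by the Fock vacuum, so the ground state is unique for all $N$, $N_f$, $e$ and $L$.

For $N_f=1$ the integrable weights are $a_0,\dots,a_{N-1}$. They have different $N$-alities, so $\Hs_{\lambda\mu}=0$ for $\lambda\ne\mu$. The $N$ diagonal sectors have the same lowest energy, and by (B) each has a single lowest state. This proves (D).

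The $N$-fold degeneracy obtained conditionally in ref.~\cite{CR} thus holds exactly in the interacting part of the theory. Of the $2\times2$ combinations found for $SU(2)$ in ref.~\cite{AR}, the two diagonal ones are physical. On a finite circle the $U(1)$ factor is tied to $\lambda$ by (3.5). It lifts the degeneracy by $2\Delta_{a_j}=\min(j,N-j)^2/N$, which saturates (5.19).

\section{Conclusion}

We have realized the decoupled formulation of massless QCD$_2$ on an explicit space of states and classified its nilpotent charges of the form (4.3). The charge selected by the procedure of ref.~\cite{RST} is, up to linear redefinitions, the only one which reproduces the original quarks. It yields the coupled states and Hamiltonian at every coupling, with no further cohomology at non-zero ghost number. Some of the other charges define different, equally consistent gauge theories.

We have also derived the link between the vacuum and the $G/G$ model, which had been assumed. Each $G/G$ primary labels exactly one lowest state of the interacting theory, every ground state is built from these states, and their energies agree up to ${\rm const}/L$ uniformly in the coupling. For $SU(N)$ with fundamental quarks this fixes the vacuum sector and its degeneracy on every circle.

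We have not proved a mass gap uniform in $L$. Our count of the states which approach the vacuum as $L\to\infty$ is therefore a lower bound. For a general quark representation we have also not determined which $\lambda$ is lowest at finite $L$.

\begin{thebibliography}{99}
\bibitem{LS} J.H. Lowenstein and J.A. Swieca, Ann. Phys. 68 (1971) 172.
\bibitem{AA} E. Abdalla and M.C.B. Abdalla, Int. J. Mod. Phys. A10 (1995) 1611.
\bibitem{CRS} D.C. Cabra, K.D. Rothe and F.A. Schaposnik, hep-th/9507043.
\bibitem{RST} K.D. Rothe, F.G. Scholtz and A.N. Theron, hep-th/9609131.
\bibitem{CR} D.C. Cabra and K.D. Rothe, hep-th/9608155.
\bibitem{AR} E. Abdalla and K.D. Rothe, Phys. Lett. B363 (1995) 85, hep-th/9507114.
\bibitem{SY} M. Spiegelglas and S. Yankielowicz, Nucl. Phys. B393 (1993) 301.
\bibitem{HR} S. Hwang and H. Rhedin, hep-th/9305174.
\bibitem{MRS} G.W. Moore, E. Rabinovici and R.K. Singh, arXiv:2608.11308.
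\bibitem{KS} D. Kutasov and A. Schwimmer, hep-th/9501024.
\bibitem{KORS} Z. Komargodski, K. Ohmori, K. Roumpedakis and S. Seifnashri, arXiv:2008.07567.
\bibitem{DG} D. Delmastro and J. Gomis, arXiv:2211.09036.
\bibitem{DKPS} R. Dempsey, I.R. Klebanov, S.S. Pufu and B.T. S{\o}gaard, arXiv:2406.17079.
\bibitem{DGPS} R. Dempsey, A.-M.E. Gl\"uck, S.S. Pufu and B.T. S{\o}gaard, arXiv:2601.16262.
\bibitem{LaS} E. Langmann and G.W. Semenoff, Phys. Lett. B296 (1992) 117, hep-th/9210011; hep-th/9404159.
\bibitem{KK} S. Klimek and W. Kondracki, Commun. Math. Phys. 113 (1987) 389.
\bibitem{AG} S. Arkhipov and D. Gaitsgory, Int. Math. Res. Not. (2002) 165, math/0009007.
\bibitem{GMS} V. Gorbounov, F. Malikov and V. Schechtman, Int. J. Math. Math. Sci. 26 (2001) 83, math/0008154.
\bibitem{Gross} L. Gross, J. Funct. Anal. 10 (1972) 52.
\bibitem{Lieb} E.H. Lieb, Phys. Rev. Lett. 62 (1989) 1201.
\bibitem{BL} P. Bougerol and J. Lacroix, {\it Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.
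\bibitem{Kac} V.G. Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990, chapters 10--12.
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, vols.~I and II, Academic Press.
\bibitem{FGZ} I.B. Frenkel, H. Garland and G.J. Zuckerman, Proc. Natl. Acad. Sci. USA 83 (1986) 8442.
\bibitem{KM} T. Kato and K. Masuda, J. Math. Soc. Japan 30 (1978) 169.
\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\end{thebibliography}

\end{document}
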